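\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathbf h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\title{Discounted Penalty Function at Parisian Ruin\\ for an Arbitrary L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary L\'evy process we determine the joint law of the time and position of Parisian ruin with a fixed delay $r$, with or without killing above a level $b$. Loeffen, Palmowski and Surya solved this problem for processes without upward jumps. The discounted penalty function is a geometrically convergent series built from the Wiener--Hopf factors, and on a time interval $[0,t]$ the law itself is a sum of $\lfloor t/r\rfloor$ terms. If the upward jumps are matrix-exponential, the formula of Loeffen, Palmowski and Surya remains true with matrices in place of scalars. We prove that no formula of that shape holds for any other non-monotone L\'evy process, and that the size of our matrices cannot be reduced.
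\end{abstract}

\section{Introduction}

Consider a real-valued L\'evy process $X=\{X_t:t\ge0\}$, which may jump in both directions. We write $\PP_x$ and $\EE_x$ for its law and expectation when $X_0=x$, and drop the subscript if $x=0$. Given a delay $r>0$, Parisian ruin takes place at
\begin{equation}\label{tau}
\tau_r=\inf\{t>r:t-g_t\ge r\},\qquad g_t=\sup\{0\le s\le t:X_s\ge0\},
\end{equation}
where $\inf\emptyset=\infty$ and $\sup\emptyset=0$. With $\tau_b^+=\inf\{t\ge0:X_t>b\}$, the quantity to be computed is the expected discounted penalty
\begin{equation}\label{N}
N_bf(x)=\EE_x\big[\e^{-q\tau_r}f(X_{\tau_r})\one_{\{\tau_r<\tau_b^+\}}\big],
\qquad q\ge0,\quad b\in[0,\infty].
\end{equation}

The time \eqref{tau} goes back to Chesney et al.\ \cite{CJY}, who worked with Brownian motion. In that case Dassios and Lim \cite{DL} later wrote its density as a finite sum. For spectrally negative L\'evy processes, the probability of Parisian ruin was found by Czarna and Palmowski \cite{CP} and Loeffen et al.\ \cite{LCP}. For the same class, Loeffen, Palmowski and Surya \cite[Thm.~3.1]{LPS} computed \eqref{N} with $f(y)=\e^{\lambda y}$. Their answer has the shape
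\begin{equation}\label{shape}
N_bf(x)=\zeta(x)-\frac{\Lambda(x)}{\Lambda(b)}\,\zeta(b),
\end{equation}
where $\zeta$ and $\Lambda$ are expressed through the scale function and the law of $X$. Subsequent work has added mixed delays \cite{LR}, deficit-dependent delays \cite{NB} and a lower barrier \cite{LZ}, still without upward jumps. See also \cite{YSL} for the spectrally positive case and \cite{Pal} for regime switching. With jumps in both directions, the analytical results known to us concern particular models: the double-exponential jump-diffusion in Albrecher et al.\ \cite{AKZ} and the hyper-exponential one in Chesney and Vasiljevi\'c \cite{CV}. Zhang and Li \cite{ZL} solve the problem for finite Markov chains and treat general Markov processes by approximation.

We extend \cite{LPS} in three ways. First, we remove every assumption on the jumps and every smoothness assumption on the penalty. Theorem \ref{thm:main} expresses \eqref{N} through the Wiener--Hopf factors, which are the data already needed for classical ruin. Second, Theorem \ref{thm:time} gives the joint law of $(\tau_r,X_{\tau_r})$ with no transform in time. In the spectrally negative case this yields a finite-time ruin formula involving only the densities of $X$. Third, we find the exact range of validity of \eqref{shape}. It holds in matrix form when the upward jumps are matrix-exponential and the downward jumps are arbitrary (Theorem \ref{thm:rat}). For every other non-monotone process it fails, whatever functions and whatever finite matrix size one tries (Theorem \ref{thm:conv}).

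The usual method is to condition on the next crossing of zero. When $0$ is regular for $(-\infty,0)$ this gives a tautology at the origin, which is why \cite{LCP,LPS} need an approximation. We instead count \emph{all} negative excursions longer than $r$. Their intensity can be read off from the process killed at upward passage, and the first of them is recovered by inclusion--exclusion. The idea is that of Feller's treatment of success runs \cite[Sect.~XIII.7]{Feller} and of the Rice series for level crossings \cite[Ch.~5]{AW}. For Brownian motion it produces the sum of \cite{DL}.

Section \ref{sec:prel} collects the fluctuation theory that we use. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Let $\Pi$ be the L\'evy measure of $X$ and define $\psi$ by $\EE[\e^{\lambda X_t}]=\e^{t\psi(\lambda)}$, $\lambda\in\mathrm i\RR$. Put $e_\lambda(x)=\e^{\lambda x}$, $\one_-=\one_{(-\infty,0)}$, $\overline X_t=\sup_{s\le t}X_s$, and
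\[
\rho=\inf\{t\ge0:X_t\ge0\},\qquad \tau_0^-=\inf\{t\ge0:X_t<0\}.
\]
By quasi-left-continuity, $\{t<\rho\}=\{\overline X_t<0\}$ almost surely. Terms evaluated at an infinite time are zero. We use the following operators, and denote their kernels by the same letters:
\begin{gather*}
H_qf(x)=\EE_x[\e^{-q\rho}f(X_\rho)],\qquad
H_{q,b}f(x)=\EE_x[\e^{-q\tau_b^+}f(X_{\tau_b^+})],\qquad
Q_rf(x)=\EE_x[f(X_r);r<\rho],\\
R^-_qf(x)=\EE_x\int_0^{\rho}\e^{-qt}f(X_t)\,\dd t,\qquad
R_{q,b}f(x)=\EE_x\int_0^{\tau_b^+}\e^{-qt}f(X_t)\,\dd t,\qquad R_q=R_{q,\infty}.
\end{gather*}
All of them are given by the Wiener--Hopf factors. Indeed, let $\overline\xi$ and $\underline\xi$ be independent, with the laws of the supremum and the infimum of $X$ up to an independent exponential time of rate $q>0$. By \cite[Ch.~VI]{Bertoin} and \cite{AK}, for $\lambda\in\mathrm i\RR$,
\begin{gather*}
qR_{q,b}f(x)=\EE[f(x+\overline\xi+\underline\xi);x+\overline\xi\le b],\qquad
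qR_q^-f(x)=\EE[f(x+\overline\xi+\underline\xi);x+\overline\xi<0],\\
H_qe_\lambda(x)=\EE[\e^{\lambda(x+\overline\xi)};x+\overline\xi\ge0]\big/\EE[\e^{\lambda\overline\xi}].
\end{gather*}
The last formula gives $H_{q,b}$ if ``$\ge0$'' is replaced by ``$>b$''. For $q,\theta>0$ and $p=q+\theta$, the Markov property yields
\begin{equation}\label{res}
R_q=R_q^-+H_qR_q,\qquad R_q^-(f-\theta R_p^-f)=R_p^-f,\qquad H_q-H_p=\theta R_p^-H_q .
\end{equation}

We say that the upward jumps are matrix-exponential if the following holds.
\begin{itemize}
\item[(R)] On $(0,\infty)$ we have $\Pi(\dd z)=\boldsymbol\alpha\,\e^{\mathbf Tz}\,\mathbf t\,\dd z$, for an $n\times n$ matrix $\mathbf T$, a row vector $\boldsymbol\alpha$ and a column vector $\mathbf t$.
\end{itemize}
We take $n\ge0$ minimal; $n=0$ means that there are no upward jumps. Under (R), $\psi$ extends meromorphically to $\operatorname{Re}\lambda>0$ and has exactly $n$ poles there, counted with multiplicity, namely the eigenvalues of $-\mathbf T$. Let $Y$ be $X$ with its upward jumps removed. Define an integer $d$ and a column vector $\nu$ of $d$ finite signed measures on $[0,\infty)$ by
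\[
d=n,\quad \nu(\dd z)=\e^{\mathbf Tz}\mathbf t\,\dd z\quad\text{if $Y$ is non-increasing};
\qquad
d=n+1,\quad\nu(\dd z)=\begin{pmatrix}\delta_0(\dd z)\\ \e^{\mathbf Tz}\mathbf t\,\dd z\end{pmatrix}\quad\text{otherwise}.
\]
In the second case $0$ is regular for $(0,\infty)$, since this is so for $Y$ \cite[Ch.~VII]{Bertoin}. Write $\nu F=\int F\,\dd\nu$, and let $\widehat\nu(\lambda)$ be the rational function extending $\nu e_\lambda$. The next lemma is in substance due to Lewis and Mordecki \cite{LM}. Section \ref{sec:rat} contains a proof of the form we need.

\begin{lemma}\label{lem:LM}
Let $X$ be non-monotone and satisfy {\rm(R)}, and let $p>0$.
\begin{itemize}
\item[(a)] The equation $\psi(\lambda)=p$ has $d$ roots in $\operatorname{Re}\lambda>0$, counted with multiplicity. For each $x\in\RR$ there is a unique row vector $\h_p(x)$ such that $\lambda\mapsto\e^{\lambda x}-\h_p(x)\widehat\nu(\lambda)$ vanishes at these roots, with their multiplicities. The entries of $\h_p$ form a basis of the span of the functions $x^i\e^{\Phi x}$, where $\Phi$ is a root and $i$ is less than its multiplicity.
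\item[(b)] For $x\le b<\infty$ we have $H_{p,b}(x,b+\dd z)=\h_p(x-b)\nu(\dd z)$. For $x<0$ we have $H_p(x,\dd z)=\h_p(x)\nu(\dd z)$ and
\begin{equation}\label{Rminus}
(p-\psi(\lambda))R_p^-e_\lambda(x)=\e^{\lambda x}-\h_p(x)\widehat\nu(\lambda),\qquad\operatorname{Re}\lambda\ge0,\ \lambda\text{ not a pole of }\psi.
\end{equation}
\item[(c)] On $(0,\infty)$ we have $R_p(0,\dd y)=w(-y)\,\dd y$, where $w$ is a linear combination of the entries of $\h_p$. The signed measure $W^{(p)}(\dd y)=w(y)\,\dd y-R_p(0,-\dd y)$ on $[0,\infty)$ satisfies $\int\e^{-\lambda y}W^{(p)}(\dd y)=1/(\psi(\lambda)-p)$ for all large $\lambda$.
\end{itemize}
\end{lemma}

If the roots $\Phi_1,\dots,\Phi_d$ are distinct, then $\h_p(x)=(\e^{\Phi_1x},\dots,\e^{\Phi_dx})\,(\widehat\nu(\Phi_1),\dots,\widehat\nu(\Phi_d))^{-1}$. We write $W^{(q)}*F(x)=\int_{[0,x]}F(x-y)W^{(q)}(\dd y)$, which is zero for $x<0$. If $n=0$, there is a single root $\Phi(p)$, $\nu=\delta_0$, $\h_p=e_{\Phi(p)}$, and the density of $W^{(p)}$ is the usual scale function.

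\section{Main results}\label{sec:main}

The general results use two kernels from $\RR$ to $[0,\infty)\times\RR$. The first is
$\cH(x;\dd t,\dd y)=\PP_x(\rho\in\dd t,X_\rho\in\dd y)$. The second is defined, for continuous $\varphi$ of compact support, by the right derivative
\begin{equation}\label{defM}
\int\varphi(t,y)\cM(x;\dd t,\dd y)=-\frac{\partial^+}{\partial r}\int_0^\infty\!\dd t\int_{\RR}\PP_x(X_t\in\dd z,\overline X_t\le b)\,\EE_z\big[\varphi(t+r,X_r);\overline X_r<0\big].
\end{equation}
Lemma \ref{lem:key} shows that the derivative exists at every $r>0$, and that $\cM(x;\cdot)$ is a positive measure carried by $[r,\infty)\times(-\infty,0)$. We set
\[
Mf(x)=M_{r,b}f(x)=\int\e^{-qt}f(y)\,\cM(x;\dd t,\dd y).
\]
By the same lemma, if $q>0$ and $f$ is bounded and continuous on $(-\infty,0)$, then $r\mapsto M_{r,b}f(x)$ is the right-continuous function with Laplace transform
\begin{equation}\label{LTM}
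\int_0^\infty\e^{-\theta r}M_{r,b}f(x)\,\dd r=R_{q,b}\big[\one_-(f-\theta R^-_{q+\theta}f)\big](x),\qquad\theta>0.
\end{equation}
So $M$ is obtained from the Wiener--Hopf factors by one Laplace inversion. Below, $H_qM$ acts on the bounded measurable functions on $(-\infty,0)$, with the supremum norm.

\begin{theorem}\label{thm:main}
Let $X$ be any L\'evy process, $r>0$, $q\ge0$ and $b\in[0,\infty]$. If $q=0$ and $b=\infty$, assume that $X$ drifts to $+\infty$. Then $M$ is bounded, $I+H_qM$ is invertible, and for every bounded measurable $f$ on $(-\infty,0)$ and every $x\in\RR$,
\begin{equation}\label{main}
\EE_x\big[\e^{-q\tau_r}f(X_{\tau_r})\one_{\{\tau_r<\tau_b^+\}}\big]=M(I+H_qM)^{-1}f(x).
\end{equation}
Choose $\gamma\in(0,1)$ with $\|H_qM\|\le\gamma/(1-\gamma)$; for $q>0$ one may take $\gamma=\e^{-qr}$. Then
\begin{equation}\label{series}
(I+H_qM)^{-1}=(1-\gamma^2)\sum_{j=0}^\infty\big(\gamma^2I-(1-\gamma^2)H_qM\big)^j,
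\end{equation}
and the $j$th power in this sum has norm at most $(1+3j)\gamma^j/(1-\gamma)^2$.
\end{theorem}

For $q>0$, the strong Markov property shows that the $q$-potential operator of $X$ killed at $\tau_r\wedge\tau_b^+$ is $R_{q,b}-N_bR_{q,b}$. Hence Theorem \ref{thm:main} also gives, for every L\'evy process, the second quantity computed in \cite{LPS}.

Our second result has no hypothesis, so it also covers the case left out above. For kernels as in \eqref{defM}, let $\mathcal K*\mathcal L$ be the kernel that integrates $\varphi$ to
$\int\mathcal K(x;\dd s,\dd z)\int\mathcal L(z;\dd t,\dd y)\varphi(s+t,y)$.

\begin{theorem}\label{thm:time}
Let $X$ be any L\'evy process, $r,t>0$, $b\in[0,\infty]$ and $x\in\RR$. As measures on $[0,t]\times(-\infty,0)$,
\[
\PP_x(\tau_r\in\dd s,\,X_{\tau_r}\in\dd y,\,\tau_r<\tau_b^+)
=\sum_{j=0}^{\lfloor t/r\rfloor-1}(-1)^j\big((\cM*\cH)^{*j}*\cM\big)(x;\dd s,\dd y).
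\]
Stopping the sum at an even index gives an upper bound, and stopping it at an odd index gives a lower bound.
\end{theorem}

In the setting of \cite{LPS} this leads to a formula for the finite-time ruin probability that needs neither scale functions nor Laplace inversion. The Brownian case is due to \cite{DL}.

\begin{cor}\label{cor:seal}
Let $X$ be spectrally negative and non-monotone, and suppose that $X_t$ has a density $p_t$ for each $t>0$. For $x\ge0$ and $t>r$ put
\begin{align*}
\beta_x(t)&=\int_0^\infty p_{t-r}(-x-z)\frac zr\,p_r(z)\,\dd z,\\
m_x(t)&=\int_r^t\beta_x(s)\,\dd s+\int_0^\infty p_{t-r}(-x-z)\Big(1-\int_0^r\frac zs\,p_s(z)\,\dd s\Big)\dd z,
\end{align*}
and let both functions vanish for $t\le r$. Then, with convolutions taken in time,
\[
\PP_x(\tau_r\le t)=m_x(t)+\sum_{j=1}^{\lfloor t/r\rfloor-1}(-1)^j\big(\beta_x*\beta_0^{*(j-1)}*m_0\big)(t).
\]
\end{cor}

Now assume (R) and fix $q>0$. Let $\Lambda^{(q)}(x,r)$ be the row vector, right-continuous in $r>0$, with
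\begin{equation}\label{defL}
\int_0^\infty\e^{-pr}\Lambda^{(q)}(x,r)\,\dd r=\frac{\h_p(x)}{p-q}-W^{(q)}*\h_p(x),\qquad p>q,\quad x\in\RR.
\end{equation}
Its existence is part of the next theorem.

Because of overshoots, evaluation at $b$ in \eqref{shape} has to be replaced by integration against $\nu$. Let $\h_q[b]$ be the invertible matrix defined by $\h_q(x+b)=\h_q(x)\h_q[b]$, $x\in\RR$. Suppose that $F=\h_qc+F_0$, where $c$ is a constant vector and $F_0$ is measurable and bounded on $[0,\infty)$. Such a decomposition is unique, since $\h_qc$ is unbounded on $[0,\infty)$ unless $c=0$. We put
\begin{equation}\label{bracket}
F[b]=\h_q[b]\,c+\int F_0(b+z)\,\nu(\dd z)\quad(0\le b<\infty),\qquad F[\infty]=c.
\end{equation}
In other words, $F[b]$ is $\int F(b+z)\nu(\dd z)$, with integrals of growing exponentials read as values of $\widehat\nu$. Applied to each entry of a row vector, \eqref{bracket} produces a matrix.

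\begin{theorem}\label{thm:rat}
Let $X$ be non-monotone and satisfy {\rm(R)}. Let $q,r>0$, $b\in[0,\infty]$ and $x\le b$, and write $\Lambda=\Lambda^{(q)}(\cdot,r)$. Then the $d\times d$ matrix $\Lambda[b]$ is well defined and invertible. If $\lambda\ge0$ is not a pole of $\psi$, then
\begin{equation}\label{rat}
\EE_x\Big[\e^{-q(\tau_r-r)}\e^{\lambda X_{\tau_r}-\psi(\lambda)r}\one_{\{\tau_r<\tau_b^+\}}\Big]
=\zeta(x)-\Lambda(x)\Lambda[b]^{-1}\zeta[b],
\end{equation}
where
\[
\zeta(x)=\e^{\lambda x}-(\psi(\lambda)-q)\Big(W^{(q)}*e_\lambda(x)+\int_0^r\e^{-\psi(\lambda)s}\Lambda^{(q)}(x,s)\,\dd s\;\widehat\nu(\lambda)\Big).
\]
For any bounded measurable $f$, with $\zeta_f=M_{r,\infty}f-\h_q\,\nu M_{r,\infty}f$,
\begin{equation}\label{ratf}
N_bf(x)=\zeta_f(x)-\Lambda(x)\Lambda[b]^{-1}\zeta_f[b].
\end{equation}
Finally, if $b<\infty$,
\begin{equation}\label{exit}
\EE_x\big[\e^{-q\tau_b^+};\,X_{\tau_b^+}-b\in\dd z,\ \tau_b^+<\tau_r\big]=\Lambda(x)\Lambda[b]^{-1}\nu(\dd z).
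\end{equation}
\end{theorem}

The undiscounted quantities are the limits as $q\downarrow0$. If $n=0$ and $b<\infty$, then $F[b]=F(b)$ and $\widehat\nu=1$. Moreover the right side of \eqref{defL} becomes $\int_0^\infty\e^{-\Phi(p)z}W^{(q)}(x+z)\,\dd z$, which is the transform of the function $\Lambda^{(q)}$ of \cite{LPS}. Thus \eqref{rat} and \eqref{exit} contain Theorem 3.1 and Corollary 3.2 of that paper.

One might hope for a formula like \eqref{ratf} for all L\'evy processes. The next result rules this out, already for the single penalty $f=1$.

\begin{theorem}\label{thm:conv}
Let $X$ be a non-monotone L\'evy process. Fix $q,r>0$, an integer $m\ge0$, and a bounded measurable $f>0$. The following are equivalent.
\begin{itemize}
\item[(i)] There are functions $\zeta,\Lambda_1,\dots,\Lambda_m$ on $\RR$ and $c_1,\dots,c_m$ on $(0,\infty)$ such that
\[
N_bf(x)=\zeta(x)-\sum_{j=1}^m\Lambda_j(x)c_j(b)\qquad\text{for all $0<b<\infty$ and $x\le b$.}
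\]
\item[(ii)] Condition {\rm(R)} holds and $d\le m$.
\end{itemize}
\end{theorem}

In particular, one term suffices for exactly two families: spectrally negative processes, and compound Poisson processes with exponential jumps minus an independent subordinator.

If one gives up separating $x$ from $b$, the inverse in \eqref{main} also reduces to a finite matrix when the claims are matrix-exponential and the upward jumps are arbitrary.

\begin{cor}\label{cor:dual}
Let $X$ be non-monotone and let $-X$ satisfy {\rm(R)}, with associated vectors $\check\h_q$ and $\check\nu$. Let $q,r>0$ and $b\in[0,\infty]$, and put
\[
\mathbf k(x)=\check\h_q(-x)-\EE_x\big[\e^{-q\tau_b^+}\check\h_q(-X_{\tau_b^+})\big],\qquad
Bf=\int M_{r,\infty}f(-z)\,\check\nu(\dd z).
\]
Then $N_bf(x)=\mathbf k(x)(I+BH_q\mathbf k)^{-1}Bf$ for $x\ge0$ and bounded measurable $f$.
\end{cor}

\section{Proofs of main results}\label{sec:proofs}

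\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:time}}

Write $A_t=t-g_t$, and let $\vartheta$ be the shift operator. If $\sigma$ is a stopping time with $A_\sigma=0$, then $A_{\sigma+t}=A_t\circ\vartheta_\sigma$. We use this whenever we apply the strong Markov property to $\tau_r$.

An \emph{excursion interval} is a connected component $(u,v)$ of the complement in $(0,\infty)$ of the closure of $\{t:X_t\ge0\}$. On such an interval $X_t<0$ and $A_t=t-u$. Outside these intervals $A_t=0$. By right-continuity, $X_v\ge0$ if $v<\infty$, and every $t$ with $X_t<0$ lies in $[u,v)$ for some excursion interval. Let $(u_k,D_k)$ be the $k$th excursion interval of length greater than $r$ and let $T_k=u_k+r$, with $T_k=D_k=\infty$ if there is no such interval. These are stopping times, because
\begin{equation}\label{TD}
T_1=\tau_r,\qquad D_k=T_k+\rho\circ\vartheta_{T_k},\qquad T_{k+1}=D_k+\tau_r\circ\vartheta_{D_k}.
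\end{equation}
Note that $T_k\ge kr$.

\begin{lemma}\label{lem:key}
The derivative in \eqref{defM} exists for every $r>0$, and
\begin{equation}\label{Msum}
\cM(x;\dd t,\dd y)=\sum_{k\ge1}\PP_x(T_k\in\dd t,\,X_{T_k}\in\dd y,\,T_k<\tau_b^+).
\end{equation}
If $q>0$ and $f$ is bounded and continuous on $(-\infty,0)$, then $r\mapsto M_{r,b}f(x)$ is right-continuous and satisfies \eqref{LTM}.
\end{lemma}

\begin{proof}
Let $\varphi$ be either continuous with compact support, or equal to $\e^{-qt}f(y)$ with $q$ and $f$ as in the statement. Summing over excursion intervals, put
\[
J(s)=\EE_x\sum_{(u,v)}\varphi(u+s,X_{u+s})\one_{\{u+s<v\wedge\tau_b^+\}},\qquad s>0.
\]
Thus $J(r)$ is the integral of $\varphi$ against the right side of \eqref{Msum}. Each summand is right-continuous in $s$. For $s\ge r$ only the intervals $(u_k,D_k)$ contribute, and $u_k+s\ge kr$. So $J$ is right-continuous by dominated convergence. By Fubini's theorem, for $r\ge0$,
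\[
\int_r^\infty J(s)\,\dd s=\EE_x\int_0^\infty\varphi(t+r,X_{t+r})\one_{\{A_{t+r}>r,\ t+r<\tau_b^+\}}\,\dd t .
\]
Unless $t$ is the left end of an excursion interval, $A_{t+r}>r$ holds if and only if $X<0$ on $[t,t+r]$. In that case $\tau_b^+\notin[t,t+r]$, since $X_{\tau_b^+}\ge b\ge0$, and so $t+r<\tau_b^+$ if and only if $\overline X_t\le b$. There are only countably many left ends. The Markov property at $t$ therefore shows that $\int_r^\infty J(s)\,\dd s$ is the expression differentiated in \eqref{defM}. This proves \eqref{Msum}.

For $\varphi=\e^{-qt}f(y)$ the same identity reads $\int_r^\infty M_{s,b}f\,\dd s=\e^{-qr}R_{q,b}Q_rf$ for $r\ge0$, where $Q_0f=\one_-f$. Writing $\e^{-\theta s}=1-\theta\int_0^s\e^{-\theta r}\,\dd r$ gives \eqref{LTM}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:time}}
Let $\cN(x;\dd t,\dd y)$ be the term $k=1$ of \eqref{Msum}; this is the measure we want. The process is negative on $[T_k,D_k)$. Hence $T_{k+1}<\tau_b^+$ if and only if $T_k<\tau_b^+$, $D_k<\infty$, and $\tau_r<\tau_b^+$ for the path shifted by $D_k$. By \eqref{TD} and the strong Markov property, the $k$th term of \eqref{Msum} is $(\cN*\cH)^{*(k-1)}*\cN$. Consequently
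\begin{equation}\label{renewal}
\cM=\sum_{j\ge0}(\cN*\cH)^{*j}*\cN=\cN+\cM*\cH*\cN=\cN+\cN*\cH*\cM .
\end{equation}
The mass of $[0,t]\times\RR$ under $\cM(x;\cdot)$ is at most $t/r$, so on this set we may subtract. Iterating $\cN=\cM-\cM*\cH*\cN$ gives
\[
\cN=\sum_{j=0}^{k-1}(-1)^j(\cM*\cH)^{*j}*\cM+(-1)^k(\cM*\cH)^{*k}*\cN .
\]
The kernel $(\cM*\cH)^{*k}*\cN$ is positive, which proves the bounds. It charges only times at least $(k+1)r$, so it vanishes on $[0,t]\times\RR$ when $k=\lfloor t/r\rfloor$. \qed

\paragraph{Proof of Theorem \ref{thm:main}}
Let $K=H_qN_b$, acting on functions on $(-\infty,0)$. We claim that $\|K\|<1$. If $q>0$, then $\|K\|\le\e^{-qr}$. If $X$ is non-increasing, then $K=0$.

In the remaining case choose $\delta>0$ with $\epsilon:=\PP(X_{r/2}>\delta)>0$, and start $X$ at any $z\ge0$. With probability $\epsilon^k$, its first $k$ increments over time steps $r/2$ all exceed $\delta$. On this event $A\le r/2$ up to time $kr/2$, and $X_{kr/2}>k\delta$. If $b<\infty$, taking $k\delta>b$ gives $N_b1(z)\le1-\epsilon^k$. If $b=\infty$, we get $N_b1(z)\le1-\epsilon^k\PP(\inf_tX_t\ge-k\delta)$, and the last probability is positive for large $k$ because $X$ drifts to $+\infty$. Both bounds are uniform in $z$, which proves the claim.

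By \eqref{renewal}, $M=N_b\sum_{j\ge0}K^j$. Hence $M$ is bounded, $I+H_qM=(I-K)^{-1}$, and $N_b=M(I-K)$. This is \eqref{main}. For $q>0$ we also get $\|H_qM\|\le\e^{-qr}/(1-\e^{-qr})$.

Now let $\gamma$ be as in the statement. The function $\chi=1+H_qM1$ satisfies $1\le\chi\le1/(1-\gamma)$ and $K\chi=\chi-1\le\gamma\chi$. As $K$ is positive, it follows that
\begin{equation}\label{Kpow}
\|K^i\|\le\gamma^i/(1-\gamma),\qquad i\ge0.
\end{equation}
With $\omega(z)=(\gamma-z)/(1-\gamma z)$ we have
\[
C:=\gamma^2I-(1-\gamma^2)H_qM=\gamma^2I-(1-\gamma^2)\sum_{i\ge1}K^i=\gamma\,\omega(K/\gamma).
\]
On the unit circle, $|\omega|=1$ and $|\omega'|\le2/(1-\gamma)$. Write $\omega(z)^j=\sum_ia_iz^i$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_{i\ge0}|a_i|\le1+\frac\pi{\sqrt6}\Big(\sum_{i\ge1}i^2|a_i|^2\Big)^{1/2}
\le1+\frac\pi{\sqrt6}\,\frac{2j}{1-\gamma}\le\frac{1+3j}{1-\gamma}.
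\]
With \eqref{Kpow} this yields $\|C^j\|\le(1+3j)\gamma^j/(1-\gamma)^2$. Since $I-C=(1-\gamma^2)(I+H_qM)$, we obtain \eqref{series}. \qed

\subsection{Proof of Theorem \ref{thm:rat}}\label{sec:rat}

\paragraph{Proof of Lemma \ref{lem:LM}}
Let $\psi_Y$ be the exponent of $Y$, $s=p+\Pi(0,\infty)$ and $\widehat\pi(\lambda)=-\boldsymbol\alpha(\lambda I+\mathbf T)^{-1}\mathbf t$. Then $p-\psi=(s-\psi_Y)-\widehat\pi$. On $\mathrm i\RR$ we have $|\widehat\pi|<s\le|s-\psi_Y|$, and $\widehat\pi$ vanishes at infinity. If $Y$ is non-increasing, then $|s-\psi_Y|\ge s$ in the whole right half-plane. Otherwise $s-\psi_Y$ has a simple positive zero $\Phi_Y$. In that case $s(1-\lambda/\Phi_Y)/(s-\psi_Y(\lambda))$ is the moment generating function of the infimum of $Y$ up to an exponential time \cite[Ch.~VII]{Bertoin}, so $|s-\psi_Y(\lambda)|\ge s|1-\lambda/\Phi_Y|$ in the right half-plane. Rouch\'e's theorem on large half-discs shows that $p-\psi$ has $d-n$ more zeros than poles there. So it has $d$ zeros.

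Let $x<0$. By the compensation formula, on $z>0$,
\[
H_p(x,\dd z)=\Big(\int R_p^-(x,\dd y)\,\boldsymbol\alpha\,\e^{-\mathbf Ty}\Big)\e^{\mathbf Tz}\mathbf t\,\dd z.
\]
If $d=n$, there is no atom at $0$, because $X$ then increases only by finitely many jumps on bounded time intervals, and these have a density. In both cases, therefore, $H_p(x,\cdot)=\h_p(x)\nu$ for some row vector $\h_p(x)$. Applying the first identity of \eqref{res} to $e_\lambda$ gives \eqref{Rminus} on $\mathrm i\RR$. The function $\lambda\mapsto R_p^-e_\lambda(x)$ is holomorphic in the right half-plane and continuous up to its boundary, so \eqref{Rminus} extends as stated.

At a root $\Phi$ we deduce $x^i\e^{\Phi x}=\h_p(x)\widehat\nu^{(i)}(\Phi)$ for each $i$ less than the multiplicity. The $d$ functions on the left are linearly independent on $(-\infty,0)$. Hence the matrix with columns $\widehat\nu^{(i)}(\Phi)$ is invertible, and (a) follows.

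For $x<b$, $\tau_b^+$ is almost surely the first entrance time into $[b,\infty)$. This follows from regularity if $d=n+1$, and from the absence of the atom if $d=n$. The formula for $H_{p,b}$ follows by translation. It extends to $x=b$ because $\tau_{b+\epsilon}^+\downarrow\tau_b^+$ as $\epsilon\downarrow0$ and $X$ is right-continuous. This proves (b).

For $y>0$, \eqref{res} gives $R_p(0,[y,\infty))=H_pR_p\one_{[0,\infty)}(-y)=\h_p(-y)c$ with $c$ constant, so $w=\h_p'c$. For $\lambda\in\mathrm i\RR$,
\[
\frac1{p-\psi(\lambda)}=\int_{(-\infty,0]}\e^{\lambda y}R_p(0,\dd y)+\int_{-\infty}^0\e^{-\lambda y}w(y)\,\dd y.
\]
The last term is a rational function of $\lambda$, whose value for large $\lambda$ is $-\int_0^\infty\e^{-\lambda y}w(y)\,\dd y$. Continuing the identity to the right half-plane proves (c). \qed

\medskip
For the rest of this subsection write $\h=\h_q$, $W=W^{(q)}$, $M=M_{r,\infty}$ and $N=N_\infty$. We write $\zeta_f(x,r)$ when the dependence on $r$ matters. For bounded continuous $f$ this function is right-continuous in $r$, by Lemma \ref{lem:key} and the bound $M1\le1/(\e^{qr}-1)$. An exponential polynomial is a finite linear combination of functions $x^i\e^{\mu x}$.

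\begin{lemma}\label{lem:zeta}
Let $\theta>0$ and $p=q+\theta$. Let $f$ and $v$ be exponential polynomials such that, on $(-\infty,0)$, $f$ is bounded and $R_p^-f=v$. Then
\[
\int_0^\infty\e^{-\theta r}\zeta_f(x,r)\,\dd r=v(x)+W*(f-\theta v)(x),\qquad x\in\RR.
\]
\end{lemma}

\begin{proof}
Put $g=f-\theta v$. By \eqref{LTM} the left side is
$Z(x)=R_q(\one_-g)(x)-\h(x)\,\nu R_q(\one_-g)$. For $x<0$, \eqref{res} gives $Z(x)=R_q^-g(x)=v(x)$. By Lemma \ref{lem:LM}(c), for $x$ of either sign,
\[
R_q(\one_-g)(x)=\int_{(-\infty,0]}g(x+y)R_q(0,\dd y)+\int_0^{-x}g(x+y)w(-y)\,\dd y+W*g(x),
\]
where the second integral is oriented. The translates of $g$ span a finite-dimensional space of functions bounded on $(-\infty,0]$, so the first two terms are real-analytic in $x\in\RR$. Thus $Z-W*g$ is real-analytic. It equals $v$ on $(-\infty,0)$, and hence everywhere.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:rat}}
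Define $\Gamma=\h-\zeta_{\h}$, entry by entry. The entries of $\nu$ are linearly independent, so the third identity of \eqref{res} gives $R_p^-\h=(\h-\h_p)/\theta$ on $(-\infty,0)$. Lemma \ref{lem:zeta} then yields
\begin{equation}\label{Gam}
\widehat\Gamma(x):=\int_0^\infty\e^{-\theta r}\Gamma(x,r)\,\dd r=\frac{\h_p(x)}\theta-W*\h_p(x).
\end{equation}
So $\Lambda^{(q)}$ exists and equals $\e^{qr}\Gamma$.

The last form of \eqref{renewal} and Lemma \ref{lem:LM}(b) give
\begin{equation}\label{MN}
Mf=Nf+(N\h)\,\nu Mf.
\end{equation}
In particular $M\h=(N\h)G$, where $G=I+\nu M\h$. If $Gc=0$, then $(M\h)c=0$, and so $c=Gc-\nu(M\h)c=0$. Hence $G$ is invertible. From the definitions and \eqref{MN},
\begin{equation}\label{GN}
\Gamma=\h G-M\h=(\h-N\h)G,\qquad Nf=\zeta_f+\Gamma G^{-1}\nu Mf.
\end{equation}
In particular $\Gamma[b]$ is defined, and $\Gamma[\infty]=G$.

Let $b<\infty$ and $E_bF(x)=\EE_x[\e^{-q\tau_b^+}F(X_{\tau_b^+});\tau_b^+<\tau_r]$. The times $\tau_r$ and $\tau_b^+$ differ when they are finite. The strong Markov property at each of them gives
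\begin{equation}\label{twoM}
E_b=H_{q,b}-N_bH_{q,b},\qquad N=N_b+E_bN.
\end{equation}
By the first identity and Lemma \ref{lem:LM}(b), for $x\le b$,
\[
E_b(x,b+\dd z)=\mathbf a(x)\nu(\dd z),\qquad\text{where }\mathbf a=(\h-N_b\h)\,\h[b]^{-1}.
\]
The second identity, applied to $\h$, now reads $\h-N\h=\mathbf a\,(\h-N\h)[b]$. Multiplying by $G$ we get
\begin{equation}\label{Ga}
\Gamma(x)=\mathbf a(x)\Gamma[b],\qquad x\le b.
\end{equation}
Suppose that $\Gamma[b]c=0$. By \eqref{Ga} and \eqref{GN}, $F=\h Gc$ satisfies $F=NF$ on $(-\infty,0)$. There $F$ is bounded, and $\|N\|\le\e^{-qr}<1$. So $F=0$ and $c=0$. Thus $\Gamma[b]$ is invertible and $\mathbf a=\Gamma\,\Gamma[b]^{-1}$, which is \eqref{exit}.

For $b\in[0,\infty]$ let $P_bF=F-\Gamma\,\Gamma[b]^{-1}F[b]$. Then $N_bf(x)=P_bNf(x)$ for $x\le b$. For finite $b$ this is the second identity of \eqref{twoM}, and for $b=\infty$ it holds because $(Nf)[\infty]=0$. The linear map $P_b$ annihilates each entry of $\Gamma$, so \eqref{GN} gives $N_bf=P_b\zeta_f$. This is \eqref{ratf}.

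Finally take $f=e_\lambda$, and put $\kappa=\psi(\lambda)-q$ and $Z_\lambda=e_\lambda-\kappa W*e_\lambda$. For $\theta>\max(\kappa,0)$, \eqref{Rminus} allows us to use Lemma \ref{lem:zeta} with $v=(e_\lambda-\h_p\widehat\nu(\lambda))/(\theta-\kappa)$. Together with \eqref{Gam} this gives
\[
\int_0^\infty\e^{-\theta r}\zeta_{e_\lambda}\,\dd r
=\frac{Z_\lambda-\theta\,\widehat\Gamma\,\widehat\nu(\lambda)}{\theta-\kappa}
=\frac{Z_\lambda-\kappa\,\widehat\Gamma\,\widehat\nu(\lambda)}{\theta-\kappa}-\widehat\Gamma\,\widehat\nu(\lambda).
\]
Inverting and using right-continuity, we find for every $r>0$ that
\[
\zeta_{e_\lambda}(x,r)+\Gamma(x,r)\widehat\nu(\lambda)
=\e^{\kappa r}\Big(Z_\lambda(x)-\kappa\int_0^r\e^{-\kappa s}\Gamma(x,s)\,\dd s\;\widehat\nu(\lambda)\Big)=\e^{\kappa r}\zeta(x).
\]
Hence $\zeta[b]$ is defined and $N_be_\lambda=P_b\zeta_{e_\lambda}=\e^{\kappa r}P_b\zeta$, which is \eqref{rat}. \qed

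\subsection{Proof of Theorem \ref{thm:conv}}

By \eqref{ratf}, (ii) implies (i). For the converse we first show that the functions $N_bf$ separate measures. Recall that $N_bf(z)=0$ for $z>b$.

\begin{lemma}\label{lem:sep}
Let $X$, $q$, $r$ and $f$ be as in Theorem \ref{thm:conv}. If $\mu$ is a finite complex measure on $(0,\infty)$ and $\int N_bf\,\dd\mu=0$ for all $0<b<\infty$, then $\mu=0$.
\end{lemma}

\begin{proof}
We use the excursions of $X$ from its supremum as in \cite[Ch.~6]{Kyp}. If $0$ is irregular for $[0,\infty)$, the local time $L$ is built there from auxiliary exponential variables. In all cases, $L^{-1}$ is a possibly killed subordinator and the excursions form a Poisson point process, stopped at the first infinite excursion. Call its intensity $\mathbf n$. For $z>0$ put
\[
S_t\phi(z)=\EE_z\big[\e^{-qL_t^{-1}}\phi(X_{L_t^{-1}});\,L_t^{-1}<\tau_r\big].
\]
At time $L_t^{-1}$ the process is at its supremum, which is positive, so $A=0$. Hence $(S_t)$ is a semigroup on $(0,\infty)$. Its norm is at most $\EE[\e^{-qL_t^{-1}}]$, which decays exponentially, so $U=\int_0^\infty S_t\,\dd t$ is a bounded kernel. Since $L_t^{-1}\downarrow0$ as $t\downarrow0$, we have $S_t\phi\to\phi$ pointwise for bounded continuous $\phi$.

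Under $\PP_z$, the whole negative stretch that causes ruin lies within one excursion from the supremum. The compensation formula therefore gives
\[
N_bf(z)=\int_{(0,b]}k(y)\,U(z,\dd y).
\]
Here $k(y)$ is the $\mathbf n$-integral of the discounted penalty for an excursion started at height $y$, taken over the event that ruin occurs during this excursion. The function $k$ is bounded, because the excursions of length at least $r$ have finite $\mathbf n$-measure.

We claim that $k>0$. The event in its definition shrinks as $y$ grows, and $f>0$. So if $k(y_0)=0$, then $k=0$ on $[y_0,\infty)$, and ruin is impossible from $y_0$. But $X$ is not a subordinator. With positive probability it therefore falls below any given level, and from a low enough level it stays negative for longer than $r$ with positive probability. This contradiction proves the claim.

The hypothesis says that the measure $k(y)\,(\mu U)(\dd y)$ vanishes. Hence $\mu U=0$, and so $\mu\int_0^tS_s\phi\,\dd s=\mu U(\phi-S_t\phi)=0$. Dividing by $t$ and letting $t\downarrow0$ gives $\mu\phi=0$ for all bounded continuous $\phi$.
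\end{proof}

\paragraph{Proof of Theorem \ref{thm:conv}}
Assume (i) and fix $a>0$. Let
$E_a(x,\dd z)=\EE_x[\e^{-q\tau_a^+};X_{\tau_a^+}\in\dd z,\tau_a^+<\tau_r]$, a measure on $[a,\infty)$.

\emph{Step 1: the measures $E_a(x,\cdot)$, $x\le a$, span a space of dimension at most $m$.}
Given $x_0,\dots,x_m\le a$, choose numbers $w_i$, not all zero, with $\sum_iw_i\Lambda_j(x_i)=0$ for each $j$. Put $\mu=\sum_iw_iE_a(x_i,\cdot)$. For $b\ge a$, the strong Markov property gives $E_aN_bf=N_bf-N_af$, so $\mu N_bf=0$ by (i). For $b<a$ this equality is trivial. Lemma \ref{lem:sep} gives $\mu=0$.

Put $m'=m-1$ if $0$ is regular for $(0,\infty)$, and $m'=m$ otherwise. In the regular case $E_a(a,\cdot)=\delta_a$. In both cases, then, the restrictions of the measures $E_a(x,\cdot)$ to $(a,\infty)$ span a space of dimension at most $m'$.

\emph{Step 2: the translates $\Pi(y+\dd z)$, $y>0$, restricted to $z>0$, span a space of dimension at most $m'$.}
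Let $\phi$ be continuous with compact support in $(0,\infty)$, and put $\phi_\Pi(y)=\int\phi(u-y)\Pi(\dd u)$. This function is bounded and continuous on $[0,\infty)$. By the compensation formula, for $x\le a$,
\[
\int\phi(z-a)E_a(x,\dd z)=V(x):=\EE_x\int_0^{\tau_r\wedge\tau_a^+}\e^{-qs}\phi_\Pi(a-X_s)\,\dd s .
\]
Suppose that the left side vanishes for all $x\le a$. Then $V=0$ on $\RR$. Take $x\in(0,a)$ and $\sigma=t\wedge\tau_0^-\wedge\tau_a^+$. Since $A=0$ on $[0,\sigma]$, the strong Markov property at $\sigma$ gives $\EE_x\int_0^\sigma\e^{-qs}\phi_\Pi(a-X_s)\,\dd s=0$. Dividing by $t$ and letting $t\downarrow0$, we get $\phi_\Pi(a-x)=0$.

By Step 1, the functionals $\phi\mapsto\phi_\Pi(y)$, $0<y<a$, thus all vanish on one subspace of codimension at most $m'$. So any $m'+1$ of them are linearly dependent. Since $a$ is arbitrary, Step 2 follows.

\emph{Step 3: conclusion.} This is the classical argument behind Kronecker's theorem on Hankel operators of finite rank. Let $\overline\Pi(y)=\Pi(y,\infty)$. By Step 2, the functions $\overline\Pi(y+\cdot)$ on $[0,\infty)$, $y>0$, span a real vector space of dimension $n'\le m'$. The shifts act on this space as a semigroup. It is continuous at $0$ because the functions are right-continuous, so in a basis it has the form $\e^{\mathbf Tz}$. The coordinates $\mathbf v(y)$ of $\overline\Pi(y+\cdot)$ satisfy $\mathbf v(y+z)=\e^{\mathbf Tz}\mathbf v(y)$. Hence $\mathbf v(y)=\e^{\mathbf Ty}\mathbf v$ for a constant vector $\mathbf v$. If $\boldsymbol\alpha$ represents evaluation at $0$, then $\overline\Pi(y)=\boldsymbol\alpha\,\e^{\mathbf Ty}\mathbf v$. So (R) holds with $\mathbf t=-\mathbf T\mathbf v$, and the minimal order satisfies $n\le m'$. If $d=n$, then $d\le m$. If $d=n+1$, then $0$ is regular for $(0,\infty)$, and $d\le m'+1=m$. \qed

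\subsection{Proof of Corollaries \ref{cor:seal} and \ref{cor:dual}}

\paragraph{Proof of Corollary \ref{cor:seal}}
Take $b=\infty$ and a jointly measurable version of $p_t(z)$. As there are no upward jumps, $(\cM*\cH)(x;\dd t,\dd z)=\mathcal B_x(\dd t)\delta_0(\dd z)$, where $\mathcal B_x(\dd t)=\sum_k\PP_x(D_k\in\dd t)$. By Theorem \ref{thm:time} it suffices to show that $\mathcal B_x$ has density $\beta_x$ and that $\cM(x;[0,t]\times\RR)=m_x(t)$.

For $q>0$ we have $\int\e^{-qt}\mathcal B_x(\dd t)=M_{r,\infty}e_{\Phi(q)}(x)$. The measure $R_q(0,\dd y)$ has the density $u_q(y)=\Phi'(q)\e^{-\Phi(q)y}-W^{(q)}(-y)$, which is continuous for $y<0$ \cite[Cor.~8.9]{Kyp}. Recall Kendall's identity $\PP(\tau_z^+\in\dd r)\,\dd z=\frac zr\PP(X_r\in\dd z)\,\dd r$ \cite[Cor.~VII.3]{Bertoin}. Combined with \eqref{LTM} and \eqref{res}, it gives
\begin{align*}
\int_0^\infty\e^{-\theta r}M_{r,\infty}e_{\Phi(q)}(x)\,\dd r
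&=\int_0^\infty u_q(-x-z)\e^{-\Phi(q+\theta)z}\,\dd z\\
&=\int_0^\infty\e^{-\theta r}\,\e^{-qr}\int_0^\infty u_q(-x-z)\frac zr\,\PP(X_r\in\dd z)\,\dd r.
\end{align*}
The inner integral is continuous in $r>0$, since $X$ is stochastically continuous and has all positive exponential moments. By right-continuity, the two integrands agree at every $r>0$. Now $u_q=\int_0^\infty\e^{-qt}p_t\,\dd t$ almost everywhere, so inversion in $q$ yields $\mathcal B_x(\dd t)=\beta_x(t)\,\dd t$.

Next, $\#\{k:T_k\le t\}=\#\{k:D_k\le t\}+\one_{\{A_t\ge r\}}$. For $t>r$, the Markov property at $t-r$ gives
\[
\PP_x(A_t\ge r)=\int_0^\infty p_{t-r}(-x-z)\,\PP(\tau_z^+>r)\,\dd z.
\]
By Kendall's identity this is the second term of $m_x(t)$. Finally $\PP_x(T_1\le r)=0$, because $x\ge0$ and $0$ is regular for $(0,\infty)$. \qed

\paragraph{Proof of Corollary \ref{cor:dual}}
Let $x\ge0$. Then $A=0$ on $[0,\tau_0^-]$ and at $\tau_b^+$. Use the strong Markov property in \eqref{Msum} at $\tau_0^-$, and apply Lemma \ref{lem:LM}(b) to $-X$. This gives $M_{r,\infty}f(x)=\check\h_q(-x)Bf$. The strong Markov property at $\tau_b^+$ gives $M_{r,b}=M_{r,\infty}-H_{q,b}M_{r,\infty}$. Hence $M_{r,b}f=\mathbf k\,Bf$ on $[0,\infty)$, and $H_qM_{r,b}=CB$, where $C$ maps a vector $c$ to the function $H_q\mathbf k\,c$. By Theorem \ref{thm:main}, $I+CB$ is invertible. Therefore so is $I+BC$, and $B(I+CB)^{-1}=(I+BC)^{-1}B$. Substituting this in \eqref{main} completes the proof. \qed

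\end{document}
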